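\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Cov}{Cov}

\title{\Large Independence of the Digits of the Discrete Logarithm\\ and Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For any two automatic sequences $u$ and $v$, any prime $p$ and any primitive root $r$, we prove
\[
\sum_{n=0}^{p-2}u(n)\,v(r^n \bmod p)=\frac1{p-1}\sum_{n=0}^{p-2}u(n)\sum_{x=1}^{p-1}v(x)+\OO(p^{1-\delta}),
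\]
with $\delta=\delta(u,v)>0$. For the Thue--Morse sequence, even an error ${\rm o}(p)$ appears to be new.
The sequence $v$ can be replaced by an arbitrary bounded function that ignores a fixed proportion of the digits.
We deduce that the digit sums of a residue and of its discrete logarithm are independent up to large deviations of order $\log p$, and that the Thue--Morse and Rudin--Shapiro sequences along discrete logarithms have small autocorrelations.
The proof turns changes of single digits into a random walk on the affine group that carries products of characters along with it. The only arithmetic input is Weil's bound.
\end{abstract}

\section{Introduction}
\subsection{Main Result}
Let $p$ be a prime and $r$ a primitive root. The discrete logarithm $\ind x\in\{0,\dots,p-2\}$ is defined by $r^{\ind x}\equiv x \pmod p$.
Since Gauss sums have modulus $\sqrt p$, the sizes of $x$ and $\ind x$ are asymptotically independent. Namely, if $x$ is uniform on $\{1,\dots,p-1\}$, then
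\[
\PP\big(x\le y_1p,\ \ind x\le y_2p\big)=y_1y_2+\OO\big(p^{-1/2}\log^2p\big),\qquad 0\le y_1,y_2\le 1 .
\]
See \cite{cob,rudzah} for this and finer results. Such estimates concern the leading digits.
We show that the independence extends to statistics involving all the digits of both numbers.

Write $n=\sum_{j\ge0}n_jD^j$ in base $D$. A {\it colouring} in base $D$ is a sequence of maps $c_0,c_1,\dots$ defined on $\{0,\dots,D-1\}$.
A function $F:\Z_{\ge0}\to\C$ {\it factors through} the colouring if $|F|\le 1$ and $F(n)$ depends only on $(c_j(n_j))_{j\ge0}$. We call the colouring
\begin{itemize}
\item {\it $\varepsilon$-coarse} if every $c_j$ takes at most $D^\varepsilon$ values;
\item {\it $\rho$-lossy} if $c_j$ fails to be injective for at least $\rho\log_Dp$ positions $j<\log_Dp$.
\end{itemize}
For every $\varepsilon>0$, automatic sequences and functions of the digit sum, once bounded by $1$, factor through $\varepsilon$-coarse colourings in a large power of their base.
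Being lossy is a much weaker requirement. For example, it allows any function of $99\%$ of the bits.

\begin{thm}\label{thm: main}
Let $D'\ge2$ and $0<\rho\le1$. There are $\varepsilon>0$ and $D_0$ such that for every $D\ge D_0$ the following holds with some $\delta>0$.
Let $F$ factor through an $\varepsilon$-coarse colouring in base $D$, and let $G$ factor through a $\rho$-lossy colouring in base $D'$. Let
\[
\kappa(x)=x\qquad\text{or}\qquad \kappa(x)=\ind(x+d),\quad d\not\equiv0 \pmod p .
\]
Then for every interval $I\subset[1,p-1]$,
\begin{equation}\label{eqn: main}
\sum_{x\in I}F(\ind x)\,G(\kappa(x))=\frac1{p-1}\sum_{n=0}^{p-2}F(n)\sum_{x\in I}G(\kappa(x))+\OO(p^{1-\delta}).
\end{equation}
The exponent $\delta$ and the implicit constant depend only on $D$, $D'$ and $\rho$.
\end{thm}
In the second case we set $G(\kappa(x))=0$ when $x\equiv-d$.

The classical approach to \eqref{eqn: main} expands $F$ and $G$ in characters and estimates the resulting Gauss or Jacobi sums one at a time. For the complete sum, this gives an error
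\begin{equation}\label{eqn: classical}
\ll \sqrt p\ \sum_\theta|\widehat F(\theta)|\ \sum_{\theta}|\widehat G(\theta)| .
\end{equation}
This is enough when $F$ and $G$ detect intervals or residue classes, as in the work of S\'ark\"ozy \cite{sar} and Gyarmati \cite{gya}. It also handles digit sums in residue classes when the base is large.
For the Thue--Morse sequence, however, each sum in \eqref{eqn: classical} has size roughly $p^{0.4}$, cf.~Fouvry and Mauduit \cite{foumau}. The bound is then worse than trivial.

One can instead expand $F$ alone. Banks, Conflitti and Shparlinski \cite{bcs} bounded character sums over integers with restricted digits, and Drappeau and M\"ullner \cite{dramul} proved that automatic sequences do not correlate with algebraic exponentials.
Results of this type treat one character at a time. When $F$ is the Rudin--Shapiro sequence, even square-root cancellation for every character would only give the trivial bound in \eqref{eqn: main}.
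We are not aware of an earlier proof that the error is ${\rm o}(p)$ when $F=G$ is either of these two sequences.

The proof is in Section \ref{sect: proof}. It starts from local identities that express $F(n)$ through the values of $F$ at integers differing from $n$ in one digit.
We apply such identities at $s\asymp\log p$ positions, each chosen at random among $K$ candidates.
The cost of this operation is $C^s$, with $C$ independent of $K$, while the number of choices is $K^s$.
For large $K$, this writes the main part of $F$ as an average of twisted shifts with well-spread frequencies, and $G$ as an average of twisted shifts with well-spread shifts.

A correlation between $F$ and $G$ would then survive along long words in the two families of operators.
Each word is an affine substitution multiplied by a product of characters. There are fewer than $p^2$ affine maps, but the product of characters is spread over at least $p^3$ possibilities, up to a constant. Weil's bound makes these nearly orthogonal, which rules out the correlation.

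Alternating between two families of symmetries is familiar from the work of Bourgain \cite{bou} and Shkredov \cite{shk} on modular hyperbolas; see Kim and Lee \cite{kimlee} for a recent application.
Those arguments rest on the expansion machinery of Bourgain and Gamburd \cite{bougam} for ${\rm SL}_2$. Our group is solvable, and no expansion or sum-product theorem is used.
Counting phases by near-orthogonality is standard, cf.~\cite{fkm}.
We also split $F$ into a structured and a uniform part. For automatic sequences, a decomposition of this kind, with a different notion of uniformity, is due to Byszewski, Konieczny and M\"ullner \cite{bkm}.

The exponent $\delta$ is effective but very small. The method is limited to two factors, and it does not bound correlations of order three or more.

\subsection{Applications}
The first corollary covers all pairs of automatic sequences; see \cite{allsha} for background. The two bases may differ.
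\begin{cor}\label{cor: automatic}
Let $u$ and $v$ be complex-valued automatic sequences. There is $\delta>0$ such that, uniformly in $p$ and $r$,
\[
\sum_{x=1}^{p-1}u(\ind x)\,v(x)=\frac1{p-1}\sum_{n=0}^{p-2}u(n)\sum_{x=1}^{p-1}v(x)+\OO(p^{1-\delta}).
\]
\end{cor}
Write $S_q(n)$ for the sum of the digits of $n$ in base $q$. In particular,
\[
\sum_{n=0}^{p-2}(-1)^{S_2(n)+S_2(r^n\bmod p)}\ll p^{1-\delta}.
\]

Because the saving is a power of $p$, Theorem \ref{thm: main} also applies to rare events. It gives the joint local law of the two digit sums in the regime of large deviations.
\begin{cor}\label{cor: LD}
Let $q,q'\ge2$, and let $x$ be uniform on $\{1,\dots,p-1\}$. There are $c,\delta>0$ such that for $p$ large enough
\[
\PP\big(S_q(\ind x)=k,\ S_{q'}(x)=k'\big)=\PP\big(S_q(\ind x)=k\big)\,\PP\big(S_{q'}(x)=k'\big)\,\big(1+\OO(p^{-\delta})\big),
\]
uniformly for integers $k,k'$ with $|k-\frac{q-1}2\log_qp|\le c\log p$ and $|k'-\frac{q'-1}2\log_{q'}p|\le c\log p$.
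\end{cor}
The two probabilities on the right are ordinary counts of integers with a given digit sum. The typical fluctuations have order $\sqrt{\log p}$, so the range goes well beyond the central one.

The next statement uses the full freedom in the choice of $G$. For a set $J$ of positions, let $x^J$ be the integer obtained from $x$ by setting the bits in $J$ to zero.
\begin{cor}\label{cor: erasure}
Let $q\ge2$ and $0<\rho\le1$. There is $\delta>0$ such that, for every set $J$ of at least $\rho\log_2p$ positions $j<\log_2p$,
\[
\sum_{k,y}\Big|\PP\big(S_q(\ind x)=k,\ x^J=y\big)-\PP\big(S_q(\ind x)=k\big)\,\PP\big(x^J=y\big)\Big|\ll p^{-\delta}.
\]
\end{cor}
Thus erasing any prescribed $1\%$ of the bits of $x$ removes almost all information about the Hamming weight of its logarithm.
This is a statistical statement. It differs from results on bit security such as \cite{hasnas}, where all of $x$ is known and a computational assumption is made.

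Finally, the second choice of $\kappa$ gives autocorrelations.
\begin{cor}\label{cor: correlation}
Let $u$ be the Thue--Morse or the Rudin--Shapiro sequence, with values $\pm1$. There is $\delta>0$ such that for all $d\not\equiv0\pmod p$ and all intervals $I\subset[1,p-1]$,
\[
\sum_{x\in I,\ x\not\equiv-d}u(\ind x)\,u(\ind(x+d))\ll p^{1-\delta}.
\]
\end{cor}
This bounds the correlation measure of order two of Mauduit and S\'ark\"ozy \cite{mausar}. They treated the Legendre symbol, which is the last bit of $\ind x$. S\'ark\"ozy \cite{sar} treated the sequence recording whether $\ind x\le (p-1)/2$.\\

\noindent{\bf Notation}.
We write $e(y)=e^{2\pi {\rm i} y}$ and $e_p(y)=e(y/p)$. Intervals such as $[0,Q)$ are sets of integers.
For functions on a finite set, $\E$, $\|\cdot\|_1$, $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle$ refer to the uniform probability measure, and
\[
\Cov(f,g)=\E[fg]-\E[f]\,\E[g].
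\]
For $f$ on $[0,Q)$ and real $y$, we set $\widehat f(y)=Q^{-1}\sum_{n<Q}f(n)e(-ny)$. The prime $p$ is always large in terms of the fixed parameters.

\section{Proof of Theorem \ref{thm: main}}\label{sect: proof}
Let $N\in\{p-1,p\}$, and identify $[0,N)$ with $\Z/N\Z$. For $h=(b,\theta)\in(\Z/N\Z)^2$, consider the twisted shift
\[
U_hf(n)=e(\theta n/N)f(n+b).
\]
The operators $U_hU_{h'}$ and $U_h^*$ are unimodular multiples of $U_{h+h'}$ and $U_{-h}$.
An {\it average} is an operator $A=\sum_h\mu(h)U_h$ with complex coefficients and $\sum_h|\mu(h)|\le1$. We say that it has
\begin{align*}
&\text{{\it $H$-spread frequencies} if }\ \textstyle\sum_b|\mu(b,\theta)|\le 1/H\ \text{ for every $\theta$},\\
&\text{{\it $H$-spread shifts} if }\ \textstyle\sum_\theta|\mu(b,\theta)|\le 1/H\ \text{ for every $b$}.
\end{align*}
Each property passes from $A$ to $A^*$ and to $AA^*$.
Let $\mathcal F(H)$ be the convex hull of the functions $Af$, where $|f|\le1$ and $A$ has $H$-spread frequencies. Define $\mathcal S(H)$ in the same way with $H$-spread shifts.
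Both sets contain $0$, are closed under complex conjugation, and consist of functions bounded by $1$.

The function $F$ is considered on $[0,p-1)$. The function $G$ is considered on $[0,N')$, where $N'=p$ if $\kappa(x)=x$ and $N'=p-1$ otherwise.
Fix $a\in\Fp$. To any $g$ on $[0,N')$ we attach the function
\[
\Gamma[g](n)=g(\kappa(r^n\bmod p))\,e_p(ar^n),\qquad n\in[0,p-1),
\]
again with the value $0$ where $\kappa$ is undefined.

We need three estimates. In the first two, $R\ge1$ is arbitrary, $\alpha>0$ is fixed and small enough in terms of $R$ and the other parameters, and
\[
X=p^\alpha .
\]
It is essential that the constant $C$ does not depend on $R$ or $\alpha$.

\begin{prop}\label{prop: G}
Let $G$ factor through a $\rho$-lossy colouring in base $D'$. There is $C=C(D',\rho)$ such that on $[0,N')$
\[
G=X^CG_1+G_2,\qquad G_1\in\mathcal S(X^R),\qquad \|G_2\|_2\ll X^{-1}.
\]
\end{prop}

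\begin{prop}\label{prop: F}
Let $0<\eta<1$ and $\varepsilon=\eta/20$, and suppose that $4\log_2D\le D^\varepsilon$. Let $F$ factor through an $\varepsilon$-coarse colouring in base $D$. There is $C=C(D,\eta)$ such that on $[0,p-1)$
\[
F=X^CF_1+F_2+F_3,\qquad F_1\in\mathcal F(X^R),\qquad \|F_2\|_2\ll X^{-1},\qquad\|F_3\|_2\ll1 .
\]
Moreover, $\Cov(F_3,\Gamma)\ll p^{-\varepsilon}$ for every function $\Gamma$ on $[0,p-1)$ with $|\Gamma|\le1$ and
\begin{equation}\label{eqn: flat}
\Big|\widehat\Gamma\Big(\frac{\theta}{p-1}\Big)\Big|\le p^{-\eta},\qquad 0<\theta<p-1 .
\end{equation}
\end{prop}

\begin{prop}\label{prop: words}
Let $\beta>0$, $p^\beta\le H\le\sqrt p$ and $G_1\in\mathcal S(H)$. Uniformly in $a$ and $d$:
\begin{enumerate}
\item[\rm(i)] $\widehat{\Gamma[G_1]}(\frac{\theta}{p-1})\ll H^{-1/2}$ for $0<\theta<p-1$;
\item[\rm(ii)] $\E\big[F_1\,\Gamma[G_1]\big]\ll_\beta H^{-1/100}$ for every $F_1\in\mathcal F(H)$.
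\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm: main}]
The indicator of $I$ is a combination of the characters $e_p(ax)$ with coefficients of total modulus $\OO(\log p)$. It is therefore enough to show that $\Cov(F,\Gamma[G])\ll p^{-\delta}$ uniformly in $a$.

First apply Proposition \ref{prop: G} with $R=2C+2$ and an admissible $\alpha=\alpha_0\le1/(2R)$. By Proposition \ref{prop: words}(i), the nonzero Fourier coefficients of $\Gamma[G]$ are $\ll p^{-\alpha_0}$.
Hence $\Gamma[G]$ satisfies \eqref{eqn: flat} with $\eta=\alpha_0/2$. This number depends only on $D'$ and $\rho$. It determines $\varepsilon$ and $D_0$ through Proposition \ref{prop: F}.

Now fix $D\ge D_0$. After increasing $C$, we may use the same constant in Propositions \ref{prop: G} and \ref{prop: F}. Apply both with $R=100(2C+1)$ and an admissible $\alpha\le1/(2R)$. We have
\[
\Cov(F,\Gamma[G])=X^{2C}\Cov(F_1,\Gamma[G_1])+\Cov(X^CF_1,\Gamma[G_2])+\Cov(F_2+F_3,\Gamma[G]).
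\]
The last term is $\ll X^{-1}+p^{-\varepsilon}$. The middle term is $\ll X^{-1}$, because $\|X^CF_1\|_2=\|F-F_2-F_3\|_2\ll1$.
For the first term, Proposition \ref{prop: words}(ii) gives $\E[F_1\Gamma[G_1]]\ll X^{-R/100}$. The special case $\kappa(x)=x$, $a=0$, $G_1=1$ gives the same bound for $\E[F_1]$.
The first term is thus $\ll X^{2C-R/100}=X^{-1}$.
\end{proof}

Propositions \ref{prop: G} and \ref{prop: F} rely on the same lemma.
A $D\times D$ matrix $M_j$, indexed by $[0,D)$, acts on functions on $\Z_{\ge0}$ through the $j$-th digit:
\[
M_jf(n)=\sum_{v<D}M_j(n_j,v)\,f\big(n+(v-n_j)D^j\big).
\]
Matrices acting on different digits commute. We call a matrix $M$ {\it balanced} if each of its diagonals has sum zero, that is, $\sum_uM(u,u+\Delta)=0$ for all $|\Delta|<D$.
Entries with an index outside $[0,D)$ are taken to be zero.

\begin{lem}\label{lem: local}
Let $D\ge2$, $C_0\ge1$ and $0<\gamma<1$. Let $s,K,m$ be positive integers with $2^s\ge\log p$ and $L=D^m\le p^{1-\gamma}$.
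Let $J_1,\dots,J_s\subset[0,m)$ be sets of $K$ positions each, with $\max J_i<\min J_{i+1}$.
For $j\in\bigcup_iJ_i$, let $M_j$ be a matrix with entries bounded by $C_0$. For $T\subset\{1,\dots,s\}$, let $f_T$ be a function on $\Z_{\ge0}$ bounded by $C_0^s$.
There is $C_1=C_1(D,C_0)$ such that on $[0,N)$
\begin{equation}\label{eqn: local}
\sum_{|T|\ge\gamma s}\ \prod_{i\in T}\Big(\frac1K\sum_{j\in J_i}M_j\Big)f_T=C_1^sf_1+f_2,\qquad \|f_2\|_2\ll e^{-s}+C_1^sp^{-\gamma/2},
\end{equation}
where
\begin{enumerate}
\item[\rm(a)] $f_1\in\mathcal F(K^{\gamma s/2})$ if every $M_j$ is balanced;
\item[\rm(b)] $f_1\in\mathcal S(K^{\gamma s/2})$ if every $M_j$ vanishes on the main diagonal.
\end{enumerate}
\end{lem}
The lemma is proved in Section \ref{sect: local}. In both applications, $\gamma$ and $C_0$ are independent of $R$ and $\alpha$, and
\begin{equation}\label{eqn: s}
s=\lceil 8\gamma^{-1}\log X\rceil,\qquad K\gg\frac{\log p}{s}\gg\frac1\alpha .
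\end{equation}
Take $C=9\gamma^{-1}\log C_1$. If $\alpha$ is small enough in terms of $R$, then
\begin{equation}\label{eqn: parameters}
e^{-\gamma s/8}\le X^{-1},\qquad C_1^s\le X^C,\qquad C_1^sp^{-\gamma/2}\le X^{-1},\qquad K^{\gamma s/2}\ge X^{4\log K}\ge X^R .
\end{equation}
We call the intervals $[Lz,L(z+1))$ {\it blocks}. The interval $[0,N)$ consists of complete blocks and at most one incomplete block.
The $L^2$ norm of a function on $[0,N)$ is at most $\sqrt2$ times its largest $L^2$ norm on a block.

\subsection{Proof of Proposition \ref{prop: G}}
Take $\gamma=\min(1/D',\rho/2)$, $m=\lfloor(1-\gamma)\log_{D'}p\rfloor$, and $s$ as in \eqref{eqn: s}.
The map $c_j$ is not injective for at least $\frac\rho3\log_{D'}p$ positions $j<m$.
Among these we choose $J_1,\dots,J_s$ in increasing order, each of size $K=\lfloor\frac{\rho}{3s}\log_{D'}p\rfloor$.

For each chosen $j$, pick two digits $u_j\ne v_j$ of the same colour. Let $M_j$ have the entry $1$ at $(u_j,v_j)$ and at $(v_j,u_j)$, and $0$ elsewhere.
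Call a function {\it symmetric} if, for every chosen $j$, it is unchanged when $u_j$ and $v_j$ are exchanged in position $j$. The function $G$ is symmetric.
If $f$ is symmetric, then $M_jf=\1(n_j\in\{u_j,v_j\})f$, which is again symmetric. Define
\[
\nu_i(n)=\frac1K\#\big\{j\in J_i:n_j\in\{u_j,v_j\}\big\},\qquad f_T=G\prod_{i\notin T}(1-\nu_i).
\]
Expanding $1=\prod_i(\nu_i+(1-\nu_i))$ gives
\[
G=\sum_{|T|\ge\gamma s}\ \prod_{i\in T}\Big(\frac1K\sum_{j\in J_i}M_j\Big)f_T+Gw,\qquad w=\sum_{|T|<\gamma s}\ \prod_{i\in T}\nu_i\prod_{i\notin T}(1-\nu_i).
\]
By Lemma \ref{lem: local}(b) and \eqref{eqn: parameters}, the first sum has the required form.

It remains to bound $Gw$. We have $0\le w\le1$. On a block, the $\nu_i$ are independent with mean $2/D'\ge2\gamma$.
The mean of $w$ on a block is therefore the probability that a binomial variable with parameters $s$ and $2/D'$ is less than $\gamma s$.
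By Lemma \ref{lem: chernoff}, this is at most $e^{-\gamma s/4}$. Hence $\|Gw\|_2\ll e^{-\gamma s/8}\le X^{-1}$.\qed

\subsection{Proof of Proposition \ref{prop: F}}
A balanced matrix cannot fix a constant function, nor any function $u\mapsto e(yu)$. We first describe all obstructions of this kind.
Let $V\subset\C^D$ be a subspace. Let $V^\flat\subset V$ be the span of the rows of all $D\times D$ Toeplitz matrices whose rows all lie in $V$.
Let $V^\sharp$ be the orthogonal complement of $V^\flat$ in $V$.

\begin{lem}\label{lem: duality}
Let $P$ be the orthogonal projection of $\C^D$ onto $V^\sharp$. There is a balanced matrix that agrees with $P$ on $V$.
\end{lem}
\begin{proof}
Let $\mathcal M$ be the space of balanced matrices, and $\mathcal N$ the space of matrices vanishing on $V$. We need $P\in\mathcal M+\mathcal N$.
We use the bilinear pairing $(Y,M)=\sum_{u,v}Y(u,v)M(u,v)$.
The annihilator of $\mathcal M$ is the space of Toeplitz matrices. The annihilator of $\mathcal N$ is the space of matrices with all rows in $V$.
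So if $Y$ annihilates $\mathcal M+\mathcal N$, then each row $Y_u$ lies in $V^\flat$. Since $P$ vanishes on $V^\flat$, we get $(Y,P)=\sum_u(PY_u)(u)=0$.
\end{proof}

The functions in $V^\flat$ can be treated by Fourier analysis. For $f$ on $[0,Q)$ and $1\le\omega\le2$, put
\begin{equation}\label{eqn: norm}
[f]_\omega=\sup_{y\in\mathbb R}\Big(\sum_{k\bmod Q}\Big|\widehat f\Big(\frac{y+k}Q\Big)\Big|^\omega\Big)^{1/\omega}.
\end{equation}
The next lemma is proved in Section \ref{sect: hankel}.
\begin{lem}\label{lem: hankel}
Let $\dim V\le t$ and $f\in V^\flat$ with $\|f\|_2=1$. Then $f$ is a sum of at most $2\log_2D$ functions $g$ on $[0,D)$, each satisfying $\|g\|_1[g]_1\le3t$.
\end{lem}

We turn to the proposition. Take $\gamma=\varepsilon$, $s$ as in \eqref{eqn: s}, $K=\lfloor(1-\gamma)s^{-1}\log_Dp\rfloor$ and $m=Ks$.
Split $[0,m)$ into consecutive intervals $J_1,\dots,J_s$ of length $K$. For small $\alpha$ we have $D^s\le p^\gamma$, so that $L=D^m$ satisfies
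\[
p^{1-2\varepsilon}\le L\le p^{1-\varepsilon}.
\]
Let $V_j$ be the space of functions on $[0,D)$ that are constant on the colour classes of $c_j$. Its dimension is at most $t=D^\varepsilon$.
On every block, $F$ lies in $\bigotimes_{j<m}V_j$.

Let $P_j$ be the projection onto $V_j^\sharp$, acting on the $j$-th digit, and let $M_j$ be the balanced matrix of Lemma \ref{lem: duality}.
There are finitely many partitions of $[0,D)$, so the entries of all the $M_j$ can be bounded by some $C_0=C_0(D)\ge D+1$. Define
\[
\Pi_i=\frac1K\sum_{j\in J_i}P_j,\qquad f_T=\prod_{i\notin T}(1-\Pi_i)F .
\]
The entries of $P_j$ are bounded by $1$, so $|f_T|\le C_0^s$. The operators $P_j$ preserve the tensor product and agree with $M_j$ on it. Therefore
\begin{equation}\label{eqn: split}
F=\sum_{|T|\ge\gamma s}\ \prod_{i\in T}\Big(\frac1K\sum_{j\in J_i}M_j\Big)f_T+\sum_{|T|<\gamma s}\ \prod_{i\in T}\Pi_i\prod_{i\notin T}(1-\Pi_i)F .
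\end{equation}
By Lemma \ref{lem: local}(a) and \eqref{eqn: parameters}, the first sum is $X^CF_1$ with $F_1\in\mathcal F(X^R)$, up to an error of norm $\ll X^{-1}$. We put this error in $F_2$.

For the second sum, choose orthonormal bases of $V_j^\flat$ and of $V_j^\sharp$. Their tensor products $\varphi=\bigotimes_j\varphi_j$ form an orthonormal basis of $\bigotimes_jV_j$, with at most $t^m$ elements.
Call $\varphi_j$ {\it sharp} if it lies in $V_j^\sharp$. Then $\Pi_i\varphi=\nu_i(\varphi)\varphi$, where $\nu_i(\varphi)$ is the proportion of sharp factors in $J_i$.

On a given block, write $F=\sum_\varphi F_\varphi\varphi$, so that $\sum_\varphi|F_\varphi|^2\le1$.
There the second sum in \eqref{eqn: split} equals $\sum_\varphi w(\varphi)F_\varphi\varphi$.
Here $w(\varphi)$ is the probability that independent Bernoulli variables with means $\nu_1(\varphi),\dots,\nu_s(\varphi)$ have sum less than $\gamma s$.
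If $\varphi$ has at least $2\gamma m$ sharp factors, then $\sum_i\nu_i(\varphi)\ge2\gamma s$, and Lemma \ref{lem: chernoff} gives $w(\varphi)\le e^{-\gamma s/4}\le X^{-1}$.
These terms have total norm at most $X^{-1}$ on the block, and we put them in $F_2$. The other terms define $F_3$. It has norm at most $1$ on every block.

It remains to bound $\Cov(F_3,\Gamma)$. The incomplete block contributes $\ll L/p\le p^{-\varepsilon}$.
Let $g$ be a function on $[0,L)$, and let $\widetilde g$ be its translate to a complete block, extended by zero to $[0,p-1)$.
Trivially $|\Cov(\widetilde g,\Gamma)|\le2\|g\|_1$.
On the other hand, $g(n)=\sum_{\xi\bmod L}\widehat g(\xi/L)e(\xi n/L)$. By \eqref{eqn: geometric}, the Fourier coefficients of $\widetilde g$ modulo $p-1$ then have total modulus $\ll[g]_1\log p$.
So \eqref{eqn: flat} gives $\Cov(\widetilde g,\Gamma)\ll p^{-\eta}[g]_1\log p$. The geometric mean of the two bounds is
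\begin{equation}\label{eqn: two bounds}
\Cov(\widetilde g,\Gamma)\ll\big(p^{-\eta}\log p\cdot\|g\|_1[g]_1\big)^{1/2}.
\end{equation}

Let $\varphi$ have fewer than $2\gamma m$ sharp factors. Each of them satisfies $\|\varphi_j\|_1[\varphi_j]_1\le\sqrt D$, by Lemma \ref{lem: norms}(i).
We split the other factors using Lemma \ref{lem: hankel}. By Lemma \ref{lem: norms}(ii), $\varphi$ becomes a sum of at most $(2\log_2D)^m$ functions $g$ with
\[
\|g\|_1[g]_1\le(3t)^mD^{\gamma m}.
\]
There are at most $p^{2\varepsilon}$ complete blocks, and $|w(\varphi)F_\varphi|\le1$. By \eqref{eqn: two bounds}, these blocks contribute
\[
\ll p^{2\varepsilon}\,t^m(2\log_2D)^m\big(p^{-\eta}\log p\cdot(3t)^mD^{\gamma m}\big)^{1/2}\le p^{5\varepsilon-\eta/2}\sqrt{\log p}.
\]
Here we used $t=D^\varepsilon$, $2\sqrt3\log_2D\le D^\varepsilon$ and $D^m\le p$. Since $\eta=20\varepsilon$, this is $\ll p^{-\varepsilon}$.\qed

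\subsection{Proof of Proposition \ref{prop: words}}
We transport everything to $\Fp$, extending functions by zero where $\ind$ or $\kappa$ is undefined.
Let $\chi_\theta(x)=e(\theta\ind x/(p-1))$, with $\chi_\theta(0)=0$ for every $\theta$. The twisted shifts on the two sides become
\[
U_hf(x)=\chi_\theta(x)f(r^bx),\qquad U'_hf(x)=\psi_\theta(x)f(\sigma_bx),
\]
where
\[
\begin{array}{lll}
\psi_\theta(x)=e_p(\theta x),&\sigma_bx=x+b,&\text{if }\kappa(x)=x;\\[2pt]
\psi_\theta(x)=\chi_\theta(x+d),&\sigma_bx=r^b(x+d)-d,&\text{if }\kappa(x)=\ind(x+d).
\end{array}
\]
We call these the additive and the multiplicative case. We use the following fact:
\begin{equation}\label{eqn: free}
\text{$b\mapsto\sigma_b^{-1}(y)$ is injective, except for $y=-d$ in the multiplicative case.}
\end{equation}
It always applies to $y=0$. By convexity, we may assume that $G_1=Bg$, where $|g|\le1$ and $B$ is an average of the $U'_h$ with $H$-spread shifts.

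\medskip\noindent{\bf Part (i).}
Let $f(x)=\chi(x)e_p(-ax)$ with $\chi$ nontrivial. We need to bound $\langle Bg,f\rangle$, and we have $|\langle Bg,f\rangle|^2\le\langle BB^*f,f\rangle$.
The operator $BB^*$ is an average with $H$-spread shifts, so its terms with $b=0$ contribute at most $1/H$.
If $b\ne0$, then $\sigma_b^{-1}(0)\ne0$. In the sum defining $\langle U'_hf,f\rangle$, the factor $\overline\chi(x)$ is then the only multiplicative character whose argument vanishes at $0$.
Weil's bound, Lemma \ref{lem: weil}, gives $\langle U_h'f,f\rangle\ll p^{-1/2}\le1/H$. This proves (i).

\medskip\noindent{\bf Part (ii).}
Let $E$ be multiplication by $e_p(ax)$. By convexity and conjugation, it suffices to bound $\langle Af,EBg\rangle$, where $|f|\le1$ and $A$ has $H$-spread frequencies.
Consider the positive semidefinite operator $\mathcal Q=A^*EBB^*E^*A$, and let
\[
k=\Big\lceil\frac{9\log p}{\log H}\Big\rceil\le\frac{10\log p}{\log H}\le\frac{10}\beta .
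\]
The Cauchy--Schwarz inequality, followed by Jensen's inequality for the spectral measure of $f$, gives
\[
|\langle Af,EBg\rangle|^{2k}\le\langle \mathcal Qf,f\rangle^k\le\langle \mathcal Q^kf,f\rangle .
\]
We shall prove that
\begin{equation}\label{eqn: moment}
\langle \mathcal Q^kf,f\rangle\ll_kp^{-1/5}.
\end{equation}
This implies (ii), since $p^{-1/(10k)}\le H^{-1/100}$.

Write $\mathcal Q^k=A^*(EBB^*E^*)(AA^*)\cdots(AA^*)(EBB^*E^*)A$, and number the factors from $0$ to $2k$. Expanding them expresses $\mathcal Q^k$ as a combination of words
\[
U_{h_0}(EU'_{h_1}E^*)U_{h_2}\cdots(EU'_{h_{2k-1}}E^*)U_{h_{2k}},\qquad h_i=(b_i,\theta_i).
\]
The coefficient of a word has modulus $\prod_i\mu_i(h_i)$, which we call its {\it weight}. Each $\mu_i$ is nonnegative and has total mass at most $1$.
For even $i$, every value of $\theta_i$ has mass at most $1/H$. For odd $i$, every value of $b_i$ has mass at most $1/H$.

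Define affine maps by $\pi_0={\rm id}$, $\pi_{i+1}=r^{b_i}\pi_i$ for even $i$, and $\pi_{i+1}=\sigma_{b_i}\circ\pi_i$ for odd $i$.
The word sends $f$ to $\Phi\cdot(f\circ\pi_{2k+1})$, where
\[
\Phi(x)=\prod_{i\text{ even}}\chi_{\theta_i}(\pi_ix)\prod_{i\text{ odd}}\psi_{\theta_i}(\pi_ix)\,e_p(a\pi_ix-a\pi_{i+1}x).
\]
For even $i$, put $z_i=\pi_i^{-1}(0)$. In the multiplicative case, also put $z_i=\pi_i^{-1}(-d)$ for odd $i$.
In the additive case there are no points with odd index, and all conditions on them below are omitted.
Outside these points, $\Phi$ is a unimodular constant times a function of the form
\begin{equation}\label{eqn: type}
\Psi(x)=e_p(cx)\prod_{z\in\mathcal Z}\chi^{(z)}(x-z),\qquad |\mathcal Z|\le2k+1,
\end{equation}
with every $\chi^{(z)}$ nontrivial. Here $\chi^{(z)}$ is the product of the $\chi_{\theta_i}$ over the $i\le 2k$ with $z_i=z$. We call $\Psi$ the {\it type} of the word.

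\medskip
We first show that few types can contribute much. Fix an affine bijection $\pi$, and let $\Psi_1,\dots,\Psi_n$ be distinct functions of the form \eqref{eqn: type} satisfying
\begin{equation}\label{eqn: large}
|\langle\Psi\cdot(f\circ\pi),f\rangle|\ge p^{-1/5}.
\end{equation}
By Lemma \ref{lem: weil}, $\langle\Psi_i,\Psi_j\rangle\ll kp^{-1/2}$ for $i\ne j$. For suitable unimodular numbers $\zeta_i$, the Cauchy--Schwarz inequality gives
\[
n^2p^{-2/5}\le\Big\|\sum_i\zeta_i\Psi_i\Big\|_2^2\le n+\OO(kn^2p^{-1/2}).
\]
Hence $n\le2p^{2/5}$. There are fewer than $p^2$ maps $\pi$, so at most $2p^{12/5}$ types satisfy \eqref{eqn: large} for some $\pi$.
The words of all other types contribute $\ll p^{-1/5}+k/p$ to \eqref{eqn: moment}. It remains to prove that
\begin{equation}\label{eqn: weight}
\text{the words of any given type have total weight $\ll_kp^{-3}$.}
\end{equation}

\medskip
Fix a type, with set $\mathcal Z$. After choosing $h_0$, we build the word in $k$ steps, labelled $l=1,3,\dots,2k-1$. Step $l$ chooses $(h_l,h_{l+1})$ and creates the points
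\[
z_{l+1}=\pi_l^{-1}\sigma_{b_l}^{-1}(0),\qquad z_{l+2}=\pi_l^{-1}\sigma_{b_l}^{-1}(-r^{-b_{l+1}}d).
\]
These two points are distinct, and $z_{l+2}=z_l$ if $b_{l+1}=0$.
The map $\pi_l$ and the set $\mathcal O_l=\mathcal Z\cup\{z_0,\dots,z_l\}$ depend only on the earlier choices, and $|\mathcal O_l|\le5k$.
Call step $l$ {\it bad} if at least one of the following holds:
\[
\theta_{l+1}=0;\qquad z_{l+1}\in\mathcal O_l;\qquad b_{l+1}\ne0\ \text{ and }\ z_{l+2}\in\mathcal O_l .
\]
Otherwise call it {\it good}. The first condition has mass at most $1/H$. For fixed $h_{l+1}$, each of the other two holds for at most $5k$ values of $b_l$, by \eqref{eqn: free}.
So, whatever the earlier choices, the bad choices at step $l$ have mass at most $11k/H$.

Now consider a word of the given type, and a good step $l$. The point $z=z_{l+1}$ differs from all earlier points and carries a nontrivial character, yet $z\notin\mathcal Z$.
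This character must be cancelled, so $z_j=z$ for some $j$ with $l+1<j\le2k$. Take the least such $j$.
Since $z_{l+2}\ne z_{l+1}$, we have $j\in\{l'+1,l'+2\}$ for a later step $l'$. Clearly $z\in\mathcal O_{l'}$.
If $j=l'+2$, then $b_{l'+1}\ne0$, since otherwise $z_{l'}=z$, contrary to the choice of $j$. Thus step $l'$ is bad.

Different good steps give different points $z$, and each step creates at most two points. So there are at most twice as many good steps as bad ones, and at least $k/3$ steps are bad.
We sum over the set of bad steps, and then over the choices, starting from the last step. The total weight is at most
\[
2^k\Big(\frac{11k}H\Big)^{k/3}\ll_kp^{-3},
\]
by the choice of $k$. This proves \eqref{eqn: weight}, and hence \eqref{eqn: moment}.\qed

\subsection{Proof of Lemma \ref{lem: local}}\label{sect: local}
In this proof, $C$ denotes constants that depend only on $D$ and $C_0$ and may change from line to line.
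Fix $T$, and put $w_{j,\Delta}(u)=M_j(u,u+\Delta)$. The term of \eqref{eqn: local} indexed by $T$ equals
\begin{equation}\label{eqn: expand}
K^{-|T|}\sum_{\mathbf j,\mathbf \Delta}W_{\mathbf j,\mathbf \Delta}(n)\,f_T(n+b_{\mathbf j,\mathbf \Delta}),
\end{equation}
where
\[
W_{\mathbf j,\mathbf \Delta}(n)=\prod_{i\in T}w_{j_i,\Delta_i}(n_{j_i}),\qquad b_{\mathbf j,\mathbf \Delta}=\sum_{i\in T}\Delta_iD^{j_i}.
\]
The sum is over $j_i\in J_i$ and $|\Delta_i|<D$, for $i\in T$. There are $K^{|T|}$ choices of $\mathbf j$ and at most $(2D)^s$ choices of $\mathbf\Delta$.

If $W_{\mathbf j,\mathbf\Delta}(n)\ne0$, then $n+b_{\mathbf j,\mathbf\Delta}$ lies in the same block as $n$. Reading the shift modulo $N$ therefore changes \eqref{eqn: expand} only on the incomplete block.
The resulting error has norm $\ll C^s(L/N)^{1/2}\ll C^sp^{-\gamma/2}$.

\medskip
Next we remove the small Fourier coefficients of $W=W_{\mathbf j,\mathbf\Delta}$. This function has period $L$.
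On $[0,L)$, it is a tensor product of at most $s$ functions of one digit and at most $s+1$ constant functions of strings of digits. Lemma \ref{lem: norms} gives
\begin{equation}\label{eqn: three halves}
\sum_{\xi\bmod L}|\widehat W(\xi/L)|^{3/2}\le C^s .
\end{equation}
This bound does not depend on the gaps between the positions, which is the reason for using an exponent larger than $1$.
Let $W^*$ be obtained by keeping the coefficients of modulus at least $\tau$. By \eqref{eqn: three halves},
\[
\|W-W^*\|_2^2\le\tau^{1/2}C^s,\qquad\sum_{\xi\bmod L}|\widehat{W^*}(\xi/L)|\le\tau^{-1/2}C^s .
\]
Take $\tau=C_2^{-s}$, with $C_2=C_2(D,C_0)$ so large that $\|W-W^*\|_2\le(4eDC_0)^{-s}$.
Replacing every $W$ by $W^*$, for all $T$, changes the left side of \eqref{eqn: local} by a function of norm $\ll e^{-s}$.

For $n\in[0,N)$, write $e(\xi n/L)=\sum_{\theta\bmod N}c(\xi,\theta)e(\theta n/N)$.
The points $\theta/N$ are $1/N$-separated, and so are the points $\xi/L$. Hence \eqref{eqn: geometric} gives
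\[
\sum_\theta|c(\xi,\theta)|\ll\log p\le2^s,\qquad\sum_\xi|c(\xi,\theta)|\ll\log p\le2^s .
\]
After these changes, \eqref{eqn: expand} has become $\sum_h\mu_T(h)U_hf_T$, with
\[
\mu_T(b,\theta)=K^{-|T|}\sum_{\substack{\mathbf j,\mathbf\Delta\\ b_{\mathbf j,\mathbf\Delta}\equiv b\ ({\rm mod}\ N)}}\ \sum_{\xi\bmod L}\widehat{W^*_{\mathbf j,\mathbf\Delta}}(\xi/L)\,c(\xi,\theta).
\]
Each pair $(\mathbf j,\mathbf\Delta)$ contributes a total mass of at most $K^{-|T|}C^s$. In particular, $\sum_h|\mu_T(h)|\le C^s$.

\medskip\noindent{\bf Case (a).}
Since $|\widehat{W^*}|\le|\widehat W|$ at the points $\xi/L$, we have for every $\theta$
\[
\sum_b|\mu_T(b,\theta)|\le C^s\max_{y,\mathbf\Delta}K^{-|T|}\sum_{\mathbf j}|\widehat{W_{\mathbf j,\mathbf\Delta}}(y)| .
\]
Cut $[0,m)$ into $s$ consecutive intervals of positions, the $i$-th containing $J_i$.
The digits of a uniform $n\in[0,L)$ are independent, so $\widehat{W_{\mathbf j,\mathbf\Delta}}(y)$ is a product of $s$ factors. Those with $i\notin T$ have modulus at most $1$.
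For $i\in T$, the factor is the inner product of $w_{j_i,\Delta_i}(n_{j_i})$ with a unimodular function that does not depend on $\mathbf j$.

The matrices are balanced, so the functions $w_{j,\Delta_i}(n_j)$ with $j\in J_i$ have mean zero. They involve different digits, so they are orthogonal.
By the inequalities of Bessel and Cauchy--Schwarz, the modulus of the $i$-th factor is at most $C_0/\sqrt K$ on average over $j_i\in J_i$. Therefore
\[
\sum_b|\mu_T(b,\theta)|\le C^sK^{-|T|/2}.
\]

\noindent{\bf Case (b).}
Only tuples with all $\Delta_i\ne0$ contribute. As $|b_{\mathbf j,\mathbf\Delta}|<L\le N/2$, the integer $b_{\mathbf j,\mathbf\Delta}$ is determined by its residue modulo $N$.
Together with $\mathbf\Delta$, it determines $\mathbf j$. Indeed, the smallest $j_i$ is the exponent of the largest power of $D$ dividing it, and we can subtract $\Delta_iD^{j_i}$ and repeat.
Hence at most $(2D)^s$ pairs correspond to a given $b$, and
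\[
\sum_\theta|\mu_T(b,\theta)|\le C^sK^{-|T|}.
\]

In both cases, for $|T|\ge\gamma s$, the operator $C^{-s}\sum_h\mu_T(h)U_h$ is an average that is $K^{\gamma s/2}$-spread in the required sense.
The lemma follows, since $|f_T|\le C_0^s$ and there are at most $2^s$ sets $T$.\qed

\subsection{Proof of Lemma \ref{lem: hankel}}\label{sect: hankel}
The argument is a finite version of the standard estimate of the symbol of a Hankel operator by its trace norm, cf.~\cite[Chapter 6]{pel}.
Let $I=[0,\lambda)$, and let $I'$ be an interval with $I+I'\subset[0,D)$ and $|I'|\le4\lambda$. We claim that
\begin{equation}\label{eqn: piece}
g=f\cdot\frac{\1_I*\1_{I'}}\lambda\qquad\text{satisfies}\qquad\|g\|_1[g]_1\le\sqrt5\,t .
\end{equation}

Suppose first that $f$ is the row $u_0$ of a Toeplitz matrix $Y$ with rows in $V$. Put $u_1=\max(0,\lambda-1-u_0)$. For $u\in I$ and $v\in I'$ we have
\[
f(u+v)=Y(u_0+u_1-u,\ v+u_1),
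\]
and both indices lie in $[0,D)$. So the matrix $(f(u+v))_{u\in I,v\in I'}$ has rank at most $t$.
A general $f\in V^\flat$ is a combination of at most $t$ such rows, and the rank is then at most $t^2$.

Now let $\|f\|_2=1$. The squared Hilbert--Schmidt norm of this matrix is at most $\lambda D$, so its trace norm is at most $t\sqrt{\lambda D}$. The singular value decomposition gives
\[
f(u+v)=\sum_ix_i(u)y_i(v),\qquad\sum_i|x_i|\,|y_i|\le t\sqrt{\lambda D},
\]
where $|\cdot|$ is the Euclidean length. Summing over the pairs with a given value of $u+v$ shows that $g=\lambda^{-1}\sum_ix_i*y_i$.
By the Cauchy--Schwarz inequality and Parseval's identity, $[x_i*y_i]_1\le|x_i|\,|y_i|$. Thus $[g]_1\le t\sqrt{D/\lambda}$.
Moreover, $|g|\le|f|$ and $g$ is supported on at most $5\lambda$ points, so $\|g\|_1\le\sqrt{5\lambda/D}$. This proves \eqref{eqn: piece}.

It remains to write $1$ as a sum of such weights. For $1\le\lambda\le D/2$, let
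\[
\tau_\lambda(n)=\frac{\min(n+1,D-n,\lambda)}\lambda=\frac{\1_{[0,\lambda)}*\1_{[0,D-\lambda]}(n)}{\lambda},\qquad n\in[0,D).
\]
Let $\Lambda$ be the largest power of $2$ not exceeding $D/2$. Since $\tau_1=1$, we have
\[
1=\tau_\Lambda+\sum_{\lambda=1,2,4,\dots,\Lambda/2}(\tau_\lambda-\tau_{2\lambda}).
\]
The weight $\tau_\Lambda$ has the form in \eqref{eqn: piece}, because $D<4\Lambda$. For $\lambda\le\Lambda/2$, direct evaluation gives
\[
\tau_\lambda-\tau_{2\lambda}=\frac12\cdot\frac{\1_{[0,\lambda)}*\1_{[0,\lambda)}}\lambda+\frac12\cdot\frac{\1_{[0,\lambda)}*\1_{(D-2\lambda,D-\lambda]}}\lambda .
\]
This splits $f$ into $1+2\log_2\Lambda\le2\log_2D$ pieces, and \eqref{eqn: piece} bounds each of them.\qed

\section{Proofs of Corollaries}
\subsection{Proof of Corollary \ref{cor: automatic}}\label{sect: automatic}
After scaling, we may assume $|u|,|v|\le1$. Consider a sequence generated by an automaton with $w$ states reading digits in base $q$.
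The automaton can be chosen so that leading zeros do not affect the output \cite[Chapter 5]{allsha}.
A digit in base $q^\ell$ is a word of length $\ell$. We colour it by the map that this word induces on the set of states.
The sequence factors through this colouring, which has at most $w^w$ colours.

For $v$, choose $\ell$ with $q^\ell>w^w$. The colouring is then $1$-lossy, and Theorem \ref{thm: main} provides $\varepsilon$ and $D_0$.
For $u$, with its own $q$ and $w$, choose $\ell$ so large that $q^\ell\ge D_0$ and $q^{\varepsilon\ell}\ge w^w$.
Now apply \eqref{eqn: main} with $\kappa(x)=x$ and $I=[1,p-1]$.\qed

\subsection{Proof of Corollary \ref{cor: LD}}\label{sect: LD}
Colour a digit in base $q^\ell$ by its digit sum in base $q$. There are at most $q\ell$ colours.
For any given $\varepsilon>0$ and large $\ell$, this colouring is both $1$-lossy and $\varepsilon$-coarse. The function $\1(S_q(n)=k)$ factors through it for every $k$.
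Choosing the bases as in Section \ref{sect: automatic}, we find $\delta_1>0$ such that for all $k$ and $k'$
\[
\PP\big(S_q(\ind x)=k,\ S_{q'}(x)=k'\big)=\PP\big(S_q(\ind x)=k\big)\,\PP\big(S_{q'}(x)=k'\big)+\OO(p^{-\delta_1}).
\]
It suffices to show that both probabilities on the right exceed $p^{-\delta_1/3}$ in the stated range.

Let $m$ be the largest integer with $q^m\le p-1$, and let $m_0=\lceil5c\log p\rceil$.
The coefficients of $(1+y+\dots+y^{q-1})^{m-m_0}$ are symmetric and unimodal.
So at least $q^{m-m_0}/(qm)$ strings of $m-m_0$ digits have the sum $k_0=\lfloor(q-1)(m-m_0)/2\rfloor$.
The assumption on $k$ gives
\[
\Big|k-k_0-\frac{q-1}2m_0\Big|\le c\log p+\OO(q),
\]
and therefore $0\le k-k_0\le(q-1)m_0$. The other $m_0$ digits can thus be chosen to make the total equal to $k$. It follows that
\[
\PP\big(S_q(\ind x)=k\big)\gg p^{-5c\log q}/\log p .
\]
The same count applies to $S_{q'}(x)$. Taking $c$ small enough proves the corollary with $\delta=\delta_1/3$.\qed

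\subsection{Proof of Corollary \ref{cor: erasure}}
In base $2$, let $c_j$ be constant for $j\in J$ and the identity for $j\notin J$. This colouring is $\rho$-lossy, and every function of $x^J$ bounded by $1$ factors through it.
Fix $k$, and take $F(n)=\1(S_q(n)=k)$ with the colouring of Section \ref{sect: LD}.
Let $G(x)$ be the sign of the difference in the corollary at $y=x^J$.
Theorem \ref{thm: main} shows that the sum over $y$ is $\ll p^{-\delta}$, uniformly in $k$ and $J$.
Only $\OO(\log p)$ values of $k$ occur, so the result follows after decreasing $\delta$.\qed

\subsection{Proof of Corollary \ref{cor: correlation}}
Both sequences are automatic, and both satisfy $\sum_{n<N}u(n)\ll\sqrt N$, see \cite{allsha}.
Apply Theorem \ref{thm: main} with $F=G=u$ and $\kappa(x)=\ind(x+d)$, using the colourings of Section \ref{sect: automatic}. The main term is $\OO(\sqrt p)$.\qed

\appendix
\section{Appendix}
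We collect here the standard estimates used above.

\subsection{Character sums and tail bounds}
\begin{lem}[Weil \cite{wei}; see {\cite[Chapter II]{sch}}]\label{lem: weil}
Let $z_1,\dots,z_n\in\Fp$ be distinct, let $\chi^{(1)},\dots,\chi^{(n)}$ be nontrivial multiplicative characters, and let $c\in\Fp$. Unless $n=0$ and $c=0$,
\[
\Big|\sum_{x\in\Fp}e_p(cx)\prod_{i=1}^n\chi^{(i)}(x-z_i)\Big|\le n\sqrt p .
\]
\end{lem}

\begin{lem}\label{lem: chernoff}
Let $Y$ be a sum of independent Bernoulli variables with $\E[Y]\ge2y>0$. Then $\PP(Y<y)\le e^{-y/4}$.
\end{lem}
\begin{proof}
This follows from Chernoff's bound $\PP(Y\le\frac12\E[Y])\le e^{-\E[Y]/8}$.
\end{proof}

\subsection{Fourier norms}
Write $\|y\|$ for the distance from $y$ to the nearest integer. A sum of $e(ny)$ over $Q$ consecutive integers has modulus at most $\min(Q,1/(2\|y\|))$.
Consequently, if $Q\le N$ and the set $\mathcal Y$ is $1/N$-separated modulo $1$, then
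\begin{equation}\label{eqn: geometric}
\sum_{y\in\mathcal Y}\Big|\frac1N\sum_{n<Q}e(ny)\Big|\ll\log N .
\end{equation}
For $f$ on $[0,Q)$ and $g$ on $[0,Q')$, define $f\otimes g$ on $[0,QQ')$ by $(f\otimes g)(u+Qv)=f(u)g(v)$.
Part (ii) below is the usual product argument for digital functions, as in \cite{foumau,mauriv}.

\begin{lem}\label{lem: norms}
For $1\le\omega\le2$, the norms \eqref{eqn: norm} satisfy:
\begin{enumerate}
\item[\rm(i)] $[f]_\omega\le[f]_1\le\sqrt Q\,\|f\|_2$ for $f$ on $[0,Q)$;
\item[\rm(ii)] $[f\otimes g]_\omega\le[f]_\omega[g]_\omega$;
\item[\rm(iii)] $[1]_{3/2}\ll1$ for the constant function on $[0,Q)$, uniformly in $Q$.
\end{enumerate}
\end{lem}
\begin{proof}
Parseval's identity gives $[f]_2=\|f\|_2$, and (i) follows by Cauchy--Schwarz.
For (ii), note that $\widehat{f\otimes g}(y)=\widehat f(y)\widehat g(Qy)$. Write $k=k_1+Q'k_2$ with $0\le k_1<Q'$ and $0\le k_2<Q$, and put $y_1=(y+k_1)/Q'$. Then
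\[
\widehat{f\otimes g}\Big(\frac{y+k}{QQ'}\Big)=\widehat f\Big(\frac{y_1+k_2}Q\Big)\,\widehat g(y_1).
\]
We take $\omega$-th powers of the moduli, sum over $k_2$, and then sum over $k_1$.
Part (iii) follows from the bound for geometric sums and the convergence of $\sum_kk^{-3/2}$.
\end{proof}

\end{document}
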